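\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\la}{\lambda}
\newcommand{\bla}{\bm\lambda}
\newcommand{\bz}{\bm z}
\newcommand{\bs}{\bm s}
\newcommand{\by}{\bm y}
\newcommand{\ff}{\mathbf f}
\newcommand{\cD}{\mathcal D}
\newcommand{\fD}{\mathfrak D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
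\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\tl}{\tilde}

\begin{document}
\title[Populations and eigenvectors of the XXX model]{Populations and eigenvectors of the $\gl_{m|n}$ XXX model\\ with arbitrary polynomial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the periodic $\gl_{m|n}$ XXX model on a tensor product of polynomial evaluation modules, with no restriction on the weights or the evaluation points. We parametrize the populations of solutions of the Bethe ansatz equations by smooth projective varieties and determine exactly when these are superflag varieties. We identify the spectrum of the transfer matrices with a finite subset of a Grassmannian. Under a non-crossing condition, each point of this subset carries exactly one eigenvector and the Bethe algebra acts by its regular representation. The condition holds for evaluation points distinct modulo the step, for homogeneous chains, and, if $n=0$, for all irreducible tensor products.

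\medskip\noindent
{\bf Keywords:} Bethe ansatz, superflags, Schubert varieties, weak separation.
\end{abstract}
\maketitle

\section{Introduction}
Solutions of the Bethe ansatz equations (BAE) of the XXX model come in families called populations. For $\gl_N$ a population is a flag variety \cite{MV}. Building on \cite{HMVY}, Huang, Lu, and Mukhin extended this to $\gl_{m|n}$. They attach to a generic solution an operator $\cR=\cD_{\bar0}\cD_{\bar1}^{-1}$ and a superspace $W=\ker\cD_{\bar0}\oplus\ker\cD_{\bar1}$. Their main result \cite[Theorem 6.7]{HLM} identifies the population with the superflags in $W$ and with the complete factorizations of $\cR$. It has three assumptions: the evaluation points are distinct modulo the step $h$, some tensor factor is typical, and no odd Bethe root is congruent to an evaluation point. The same paper asks for a correspondence between all eigenvectors and points of a Grassmannian, and notes that it is lacking even for $n=0$.

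Such a correspondence is known for $\gl_2$ \cite{MTV3}, for $\gl_{1|1}$ \cite{LM}, and for products of vector representations of $\gl_N$ \cite{MTV4} and of $\gl_{m|n}$ \cite{CLV}. It was shown in \cite{L} that $\cR$ gives the eigenvalues of all transfer matrices on a Bethe vector. For the Gaudin model see \cite{MTV2,CL}, and for twisted $\gl_N$ chains under genericity assumptions see \cite{RV,IMR}. Here we remove the three assumptions and construct the correspondence for general polynomial weights.

\medskip

Our basic object is an ordinary space of polynomials $X$, of dimension $N$, which satisfies discrete Schubert conditions at the evaluation points $\bz$, or is a limit of such spaces. Those $X$ which lie in the Schubert cell of a partition $\mu$ at infinity form a finite set $\Sigma_{\bz}$. For every $\bz$, the set $\Sigma_{\bz}$ is the spectrum of the transfer matrices on the singular vectors of weight $\mu$, see Theorem \ref{thm spectrum}.

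Every generic solution of the BAE comes from such an $X$, see Theorem \ref{thm solution}. Its population consists of chains of spaces joining $X$ to the space of all polynomials of degree less than $N-m+n$. The chains of a given parity, when they exist, form a smooth projective variety birational to a superflag variety. The whole population is the variety of superflags if and only if $\mu$ is typical. This is Theorem \ref{thm population}, which contains \cite[Theorem 6.7]{HLM}. In the atypical case some parities disappear, and blow-ups may occur.

We then turn to eigenvectors. Under a condition called weak separation, the points of $\Sigma_{\bz}$ are in bijection with the eigenvectors, and the Bethe algebra is the algebra of functions on $\Sigma_{\bz}$ acting on itself, see Theorem \ref{thm eigenvectors}. The condition holds in the setting of \cite{HLM} and for homogeneous chains in any polynomial representation. For $n=0$ it is equivalent to irreducibility of the tensor product. Some condition is needed, see Example \ref{eg fail}.

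For $mn\ne0$ we do not prove uniqueness of eigenvectors for those irreducible products \cite{FLZ} which are not weakly separated. For them we obtain the spectrum and the populations only. We do not treat twisted chains.

\medskip

Several ideas are borrowed. The model for Theorem \ref{thm eigenvectors} is \cite{MTV2}, although our proof of cyclicity is different. Paths in a Young diagram and the passage from $\gl_{m|n}$ to $\gl_N$ appear for vector representations in \cite{KSZ,MaV,CLV}. Weak separation was introduced in \cite{LZ} and related to irreducibility in \cite{LNT,M}. In Section \ref{sec eigenvectors} we use the twist of \cite{MS} and exponents which also occur in \cite{RW}.

\medskip

Section \ref{sec spaces} collects what we need about spaces of polynomials. Section \ref{sec XXX} computes the spectrum, Section \ref{sec pop} describes the populations, and Section \ref{sec eigenvectors} deals with eigenvectors.

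\section{Spaces of polynomials and discrete Schubert conditions}\label{sec spaces}
\subsection{Difference operators}
Fix $h\in\C^\times$. Write $f[i]=f(x-ih)$, $\tau f=f[1]$, $\ln'f=f/f[1]$, and $\Wr(f_1,\dots,f_N)=\det(f_j[i-1])$. Let $\C_d[x]$ be the space of polynomials of degree less than $d$.

Let $X\subset\C(x)$ have a basis $\ff=(f_1,\dots,f_N)$, which we also view as a $\C^N$-valued function. The function $\Wr(X)=\Wr(\ff)$ is non-zero and is defined up to a constant factor. We ignore such factors. The formula $\cD_Xf=\Wr(f,\ff)/\Wr(\ff)[1]$ defines the difference operator of order $N$ with constant term $1$ and kernel $X$. Its coefficient of $\tau^N$ is $(-1)^N\ln'\Wr(X)$. If $Y$ is a hyperplane in $Y'$, then
\begin{equation}\label{factor}
\cD_{Y'}=\Big(1-\ln'\frac{\Wr(Y')}{\Wr(Y)[1]}\;\tau\Big)\cD_Y .
\end{equation}
We also use the Jacobi identity, see \cite[Lemma 9.5]{MV},
\begin{equation}\label{jacobi}
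\Wr\big(\Wr(Y,u),\Wr(Y,v)\big)=\Wr(Y,u,v)\,\Wr(Y)[1].
\end{equation}

Let $\mu$ be a partition with at most $N$ parts and $d_i=\mu_i+N-i$. The Schubert cell $\Omega_\mu$ consists of the spaces of polynomials with a basis $f_i=x^{d_i}+\sum_jf_{ij}x^j$, where $j<d_i$ and $j\notin\{d_1,\dots,d_N\}$. It is an affine space of dimension $|\mu|$. For $X\in\Omega_\mu$ we have $\deg\Wr(X)=|\mu|$ and
\begin{equation}\label{indicial}
\cD_Xx^j=\chi_\mu(j)\,x^{j-N}+O(x^{j-N-1}),\qquad \chi_\mu(j)=h^N\prod_{i=1}^N(j-d_i).
\end{equation}

\begin{lem}\label{lem generate}
The Laurent coefficients at infinity of the coefficients of $\cD_X$ are regular functions on $\Omega_\mu$, and they generate $\C[\Omega_\mu]$.
\end{lem}
\begin{proof}
They are regular since the leading coefficient of $\Wr(\ff)$ is constant on $\Omega_\mu$. By \eqref{indicial}, the coefficient of $x^{j-N}$ in the equation $\cD_Xf_i=0$ expresses $\chi_\mu(j)f_{ij}$ through these functions and the $f_{ij'}$ with $j'>j$. Since $\chi_\mu(j)\neq0$, we conclude by descending induction on $j$.
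\end{proof}

\subsection{Admissible spaces}
For a finite set $J\subset\Z$, let $c_J(r)$ be the number of elements of $J$ not exceeding $r$. Let $\la$ be a partition with at most $N$ parts and $J=\{\la_i+N-i+1\mid 1\le i\le N\}$. An $N$-dimensional space $X\subset\C[x]$ \emph{has type $\la$ at $z$} if, for each $i$, the elements of $X$ vanishing at $z-h,\dots,z-(\la_i+N-i)h$ form a space of dimension at least $i$. Equivalently,
\begin{equation}\label{rank}
\operatorname{rank}\big(\ff(z-h),\dots,\ff(z-rh)\big)\le c_J(r)\qquad\text{for all }r\ge1 .
\end{equation}
This is a Schubert condition of codimension $|\la|$.

Let $\bla=(\la^{(1)},\dots,\la^{(p)})$ be partitions with at most $N$ parts, $|\bla|=\sum_k|\la^{(k)}|$, and $\bz\in\C^p$. Set
\[
Q_{\bla}=\prod_{k=1}^p\prod_{(i,j)\in\la^{(k)}}\big(x-z_k+(j-i+1)h\big),\qquad
\Pi_{\bz}=\prod_{k=1}^p\prod_{j=1}^{\la^{(k)}_1+N}(x-z_k+jh),\qquad e=\deg\Pi_{\bz}.
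\]
For $p=1$ and $r\in\Z$ we have
\begin{equation}\label{order}
\operatorname{ord}_{z-(r-N+1)h}Q_\la+\#\{j\le0\mid r-N<j\le r\}=N-c_J(r),
\end{equation}
because both sides count the $i\le N$ with $\la_i-i\ge r-N$. A determinant vanishes to order at least its corank. So \eqref{rank} and \eqref{order} show that $Q_\la$ divides $\Wr(X)$ if $X$ has type $\la$ at $z$.

The point $\bz$ is \emph{$h$-generic} if $z_k-z_l\notin h\Z$ for $k\ne l$. We call the pair $(X,\bz)$, or the space $X$ when $\bz$ is understood, \emph{$\bla$-admissible} if it is a limit of pairs $(X',\bz')$ of bounded degree such that $\bz'$ is $h$-generic and $X'$ has type $\la^{(k)}$ at $z'_k$ for all $k$. For $h$-generic $\bz$ this simply means that $X$ has type $\la^{(k)}$ at each $z_k$. For any $\bz$, the Wronskian of an admissible space is divisible by $Q_{\bla}$.

The conditions on a basis $\ff'$ of $X'$ involve only its values at the roots of $\Pi_{\bz'}$. Replacing $\ff'-\ff$ by its remainder modulo $\Pi_{\bz'}$, we may therefore always assume that
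\begin{equation}\label{remainder}
\ff'-\ff\in\C_e[x]^N .
\end{equation}
If $\Pi_{\bz'}$ has simple roots and $d\ge e$, then the values at these roots are independent linear functions on $\C_d[x]$. It follows that for $d\ge e$ the admissible pairs form a closed subvariety of $\Gr(N,\C_d[x])\times\C^p$ of pure codimension $|\bla|$.

For $|\mu|=|\bla|$, let $\Sigma=\Sigma_{\bla,\mu}\subset\Omega_\mu\times\C^p$ be the reduced variety of admissible pairs, and let $\Sigma_{\bz}$ be its fiber over $\bz$. Note that $\Wr(X)=Q_{\bla}$ for $X\in\Sigma_{\bz}$. Let $c_{\bla}^\mu$ be the Littlewood--Richardson coefficient.

\begin{lem}\label{lem finite}
The projection $\Sigma\to\C^p$ is finite, and every irreducible component of $\Sigma$ maps onto $\C^p$. If $\bz$ is $h$-generic, then $\Sigma_{\bz}$ has at most $c_{\bla}^\mu$ points.
\end{lem}
\begin{proof}
A space in $\overline\Omega_\mu\setminus\Omega_\mu$ has Wronskian of degree less than $|\bla|$, so it is not admissible. Thus, for large $d$, the variety $\Sigma$ is the intersection of $\overline\Omega_\mu\times\C^p$ with the variety of admissible pairs. Hence it is projective over $\C^p$ and its components have dimension at least $p$. The Wronski map is a linear projection of the Pl\"ucker embedding which is defined on the whole Grassmannian, so it has finite fibers. The first claim follows. For $h$-generic $\bz$, the set $\Sigma_{\bz}$ is a finite intersection of Schubert varieties whose intersection number is $c_{\bla}^\mu$.
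\end{proof}

\subsection{Adjacent spaces}
Let $\pa_+\bla$ and $\pa_-\bla$ be obtained from $\bla$ by deleting, respectively, the first row and the first column of every partition. Put $r_\pm=|\bla|-|\pa_\pm\bla|$. Fix any $\bz$.

\begin{lem}\label{lem adjacent}
\begin{enumerate}
\item Let $X$ be $\bla$-admissible. Then every hyperplane in $X$ is $\pa_+\bla$-admissible, and every space of polynomials containing $X$ as a hyperplane is $\pa_-\bla$-admissible.
\item Let $Y$ be $\pa_+\bla$-admissible of dimension $N-1$. For all large $d$ there is a subspace $F\supset Y$ of codimension at most $r_+$ in $\C_d[x]$ such that $Y+\C f$ is $\bla$-admissible for all $f\in F\setminus Y$.
\item Let $Y$ be $\pa_-\bla$-admissible of dimension $N+1$. There is a subspace $F\subset Y$ of dimension at most $r_-$ such that every hyperplane of $Y$ containing $F$ is $\bla$-admissible.
\end{enumerate}
\end{lem}
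\begin{proof}
It suffices to treat $h$-generic $\bz$. Indeed, in (i) the adjacent space can be moved together with $X$. In (ii) and (iii) we adjust the spaces $F$ to have a constant dimension and pass to a convergent subsequence. Taking intersections in (ii) and sums in (iii), we may also assume $p=1$. Let $K_i\subset\C_d[x]$ consist of the polynomials vanishing at $z-h,\dots,z-(\la_i+N-i)h$, and let $c$ be the number of rows of $\la$.

A space $Y$ of dimension $N-1$ has type $\pa_+\la$ if and only if $\dim Y\cap K_i\ge i-1$ for all $i$. A space $Y$ of dimension $N+1$ has type $\pa_-\la$ if and only if $\dim Y\cap K_i\ge i$ for $i\le c$, the other conditions being automatic. This gives (i).

For (ii), take the least $i$ with $\dim Y\cap K_i=i-1$. It exists since $i=N$ has this property. Set $F=Y+K_i$. Its codimension is $\la_i\le\la_1$. If $f\in F\setminus Y$, then $Y+\C f$ contains a vector of $K_i\setminus Y$, so it meets $K_j$ in dimension at least $j$ for $j\ge i$. For $j<i$ this holds by the choice of $i$.

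For (iii), take the span of linearly independent vectors $f_i\in Y\cap K_i$, $i=1,\dots,c$.
\end{proof}

\section{XXX model}\label{sec XXX}
\subsection{Transfer matrices}
Irreducible polynomial $\gl_{m|n}$-modules $L_\la$ are labeled by \emph{hook partitions}, that is, partitions with $\la_{m+1}\le n$. The module $L_\la$ is typical if and only if $\la_m\ge n$. From now on $\bla$ consists of hook partitions.

Put $\ell=|\bla|$. Split the factors of $(\C^{m|n})^{\otimes\ell}$ into blocks $B_k$ of size $|\la^{(k)}|$ and realize $L_{\la^{(k)}}$ inside the block $B_k$ by a primitive idempotent of the symmetric group. In the conventions of \cite{HLM}, the super Yangian acts on $L(\bla,\bz)=\bigotimes_kL_{\la^{(k)}}(z_k)$ through the ordered product
\begin{equation}\label{lax}
\cL_a(x)=\prod_{k=1}^p\Big(1+\frac h{x-z_k}\sum_{b\in B_k}\mathsf P_{ab}\Big),
\end{equation}
where $a$ labels an auxiliary copy of $\C^{m|n}$ and $\mathsf P_{ab}$ is the graded flip. Let $\mathsf A_i$ be the antisymmetrizer of $i$ auxiliary copies. The \emph{transfer matrices} and their generating series are
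\[
\cT_i(x)=\operatorname{str}_{1\dots i}\mathsf A_i\,\cL_1(x)\cL_2(x-h)\cdots\cL_i(x-(i-1)h),\qquad \fD=\sum_{i\ge0}(-1)^i\cT_i(x)\tau^i .
\]
The series $\fD$ is the Berezinian of $1-\cL(x)\tau$, see \cite{MR,L}. For $n=0$ it is the row determinant of this matrix. The Laurent coefficients of the $\cT_i(x)$ at infinity are polynomial in $\bz$ and generate the commutative \emph{Bethe algebra}. It commutes with $\gl_{m|n}$, so it acts on the multiplicity space $\cM_\mu$ of $L_\mu$ in $L(\bla,\bz)$, that is, on the singular vectors of the corresponding weight. We have $\dim\cM_\mu=c_{\bla}^\mu$. On a joint eigenvector, $\fD$ acts by a scalar series in $\tau$, which we call the \emph{eigenvalue}.

Below, $\mu$ is a hook partition of $\ell$, and $N$ is at least the number of rows of $\mu$ and of each $\la^{(k)}$.

\subsection{Reduction to the even case}
For vector representations the next statement is contained in \cite{CLV}.

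\begin{prop}\label{prop stable}
The spaces $\cM_\mu$ for $\gl_{m|n}$ and for $\gl_N$ can be identified in such a way that $\fD^{m|n}=\fD^{N|0}(1-\tau)^{m-n-N}$. In particular, the two Bethe algebras have the same image.
\end{prop}
\begin{proof}
The partial supertrace of a permutation over the auxiliary factors is a permutation of the remaining factors times a power of $m-n$. So, by \eqref{lax}, the series $\fD^{m|n}$ on $(\C^{m|n})^{\otimes\ell}$ is the image of $\mathfrak d(m-n)$. Here $\mathfrak d(d)$ is a universal series in $\tau$ whose coefficients lie in $\C(x)\otimes\C[\mathfrak S_\ell]$ and are polynomial in $d$. It commutes with the permutations preserving all blocks.

We claim that $\mathfrak d(d+1)=\mathfrak d(d)(1-\tau)$. It is enough to check this for integers $d\ge\ell$, when $\C[\mathfrak S_\ell]$ acts faithfully on the subspace $(\C^d)^{\otimes\ell}$ of $(\C^{d+1})^{\otimes\ell}$. On this subspace the matrix entry $\cL_{d+1,j}(x)$ acts as $\delta_{d+1,j}$, and the entries $\cL_{ij}(x)$ with $i,j\le d$ act as they do for $\gl_d$. Hence the last row of the row determinant contributes the factor $1-\tau$, which proves the claim.

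By Schur--Sergeev duality, both multiplicity spaces are the image of the same idempotent in the irreducible $\mathfrak S_\ell$-module labeled by $\mu$.
\end{proof}

\subsection{Spectrum}
Let $n=0$ and $m=N$. We use the following results of Mukhin, Tarasov, and Varchenko about the action on $\cM_\mu$.
\begin{enumerate}
\item[(a)] The equation $\fD f=0$ has a fundamental system of polynomial solutions, and $\fD(x^jv)=\chi_\mu(j)x^{j-N}v+O(x^{j-N-1})$ for $v\in\cM_\mu$.
\item[(b)] We have $\cT_N=\ln'Q_{\bla}$, and $\cT_i(x)\prod_{k}\prod_{j=0}^{i-1}(x-z_k-jh)$ is a polynomial.
\item[(c)] For distinct real $z_k$, the coefficients of the Gaudin operator $\operatorname{rdet}\big(\delta_{ij}\frac d{dx}-\sum_ke^{(k)}_{ji}/(x-z_k)\big)$ are diagonalizable with simple joint spectrum.
\end{enumerate}
Statement (c) is proved in \cite{MTV2}. For (a) and (b) see \cite[Sections 3.3, 3.4]{MTV1}. The solutions there are quasi-exponentials; in our case they can be taken polynomial, since $\fD$ tends to $(1-\tau)^N$ at infinity. The normalization $\la^{(k)}_N=0$ used there is immaterial, since one-dimensional twists conjugate $\fD$ by a polynomial.

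\begin{prop}\label{prop generic}
Let $n=0$ and $m=N$. For $\bz$ in a dense open subset of $\C^p$, the Bethe algebra is diagonalizable on $\cM_\mu$ with simple spectrum, and its eigenvalues are the operators $\cD_X$, $X\in\Sigma_{\bz}$.
\end{prop}
\begin{proof}
Expand $h^{-N}\fD$ in powers of $(1-\tau)/h$. The coefficients are linear combinations of the $\cT_i$, and as $h\to0$ they tend to the coefficients of the Gaudin operator. By (c), the spectrum is simple for distinct real $z_k$ and small $h$. Rescaling $x,\bz,h$ simultaneously, we see that for the given $h$ it is simple on a non-empty Zariski open set of $\bz$. Take an $h$-generic $\bz$ in this set.

By (a) and (b), each eigenvalue equals $\cD_X$ for some $X\in\Omega_\mu$ with $\Wr(X)=Q_{\bla}$. We check \eqref{rank} at $z=z_k$. Let $\cO=\C[[\ve]]$. Put $f_j=\ff(z-jh+\ve)$ for $j\ge1$ and $f_j=\ve\,\ff(z-jh+\ve)$ for $j\le0$. By (b), the coefficient of $\tau^i$ in $\cD_X$ has at most a simple pole at $z-jh$, and it has none unless $j\le0<j+i$. So the equation $\cD_X\ff=0$ shows that $f_j$ is an $\cO$-linear combination of $f_{j+1},\dots,f_{j+N}$.

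Thus the lattices $\Lambda_r=\cO f_{r-N+1}+\dots+\cO f_r$ increase with $r$. By \eqref{order}, the colength of $\Lambda_r$ in $\cO^N$ is $N-c_J(r)$. In particular, $\Lambda_0=\ve\cO^N$. Hence the vectors $f_1(0),\dots,f_r(0)$ span $\Lambda_r/\ve\cO^N$, which has dimension $c_J(r)$.

So $X\in\Sigma_{\bz}$. There are $c_{\bla}^\mu$ distinct eigenvalues, and by Lemma \ref{lem finite} they exhaust $\Sigma_{\bz}$.
\end{proof}

We return to arbitrary $m,n$ and set $\cR_X=\cD_X(1-\tau)^{m-n-N}$. This operator determines $X$.

\begin{thm}\label{thm spectrum}
The $\C[\bz]$-algebra generated by the Bethe algebra in $\mathrm{End}(\cM_\mu)[\bz]$ is isomorphic to $\C[\Sigma]$. For every $\bz\in\C^p$, the eigenvalues of $\fD$ on $\cM_\mu$ are exactly the operators $\cR_X$, $X\in\Sigma_{\bz}$.
\end{thm}
\begin{proof}
By Proposition \ref{prop stable} we may take $n=0$ and $m=N$. The algebra $\C[\Sigma]$ is generated by $\bz$ and the Laurent coefficients of $\cD_X$, see Lemma \ref{lem generate}. By Lemma \ref{lem finite}, a polynomial in these generators vanishes on $\Sigma$ if and only if it vanishes on the generic fibers. By Proposition \ref{prop generic}, this happens if and only if the same polynomial in $\bz$ and the Laurent coefficients of $\fD$ is zero. This gives the isomorphism. The finite $\C[\Sigma]$-module $\cM_\mu[\bz]$ is faithful, so by Nakayama's lemma its fiber at $\bz$ has support $\Sigma_{\bz}$.
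\end{proof}

\section{Populations and superflag varieties}\label{sec pop}
In this section $\bz$ is arbitrary.

\subsection{Reproduction procedure}
We recall the definitions from \cite{HLM}. A \emph{parity sequence} $\bs\in\{\pm1\}^{m+n}$ has $m$ entries equal to $1$. The standard one is $\bs_0=(1,\dots,1,-1,\dots,-1)$. Put $\bla_0=\bla$, $\bla_i=\pa_{s_i}\bla_{i-1}$, and $Q_i=Q_{\bla_i}$. Then $Q_{m+n}=1$. Let $\la_i^{(k,\bs)}$ be the length of the row or column deleted from the $k$-th partition at step $i$. These numbers are the coordinates of the highest weight of $L_{\la^{(k)}}$ with respect to $\bs$. Set
\[
T_i=\prod_{k=1}^p\prod_{j=1}^{\la_i^{(k,\bs)}}(x-z_k+s_ijh),\quad
\varphi_i=\prod_k{}^{'}\big(x-z_k+s_i\la_i^{(k,\bs)}h\big),\quad
\psi_i=\prod_k{}^{'}\big(x-z_k+s_{i+1}\la_{i+1}^{(k,\bs)}h\big),
\]
where the primed products run over those $k$ for which the $k$-th partition in $\bla_{i-1}$ is non-empty. Splitting off a row or a column gives
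\begin{equation}\label{QT}
Q_{i-1}=T_i\,Q_i[1]\quad\text{if }s_i=1,\qquad Q_{i-1}[1]=T_i[-1]\,Q_i\quad\text{if }s_i=-1 .
\end{equation}

Let $\by=(y_1,\dots,y_{m+n-1})$ be non-zero polynomials, each considered up to a constant factor, and let $y_0=y_{m+n}=1$. Define the ordered product
\begin{equation}\label{R}
\cR^{\bs}(\by)=\prod_{i=1}^{m+n}\Big(1-\frac{T_i\,y_{i-1}[-s_i]\,y_i[s_i]}{T_i[s_i]\,y_{i-1}\,y_i}\,\tau\Big)^{s_i}.
\end{equation}
Consider the following equations for $\tl y_i$:
\begin{align}
y_i\,\tl y_i[-s_i]-\tl y_i\,y_i[-s_i]&=T_iT_{i+1}^{-1}\,y_{i-1}[-s_i]\,y_{i+1},&&\text{if }s_i=s_{i+1},\label{bos}\\
y_i\,\tl y_i[-s_i]&=\varphi_i\,y_{i-1}[-s_i]\,y_{i+1}-\psi_i\,y_{i-1}\,y_{i+1}[-s_i],&&\text{if }s_i\ne s_{i+1}.\label{fer}
\end{align}
Whenever there is a non-zero polynomial solution, we may replace $y_i$ by $\tl y_i$ and swap $s_i$ with $s_{i+1}$. This step is a \emph{reproduction}; we do not require $\by$ to be generic. The \emph{population} originated at $(\by,\bs_0)$ is the closure $\bigsqcup_{\bs}\cP^{\bs}$ of the set of pairs obtained from it by repeated reproductions.

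For a polynomial $g$, put $\mathcal E_i(g)=A_i\,g[-s_i]+B_i\,g$, where, with $H_i=T_iT_{i+1}^{-1}y_{i+1}$,
\[
(A_i,B_i)=\begin{cases}\big(H_i\,y_i[s_i],\ H_i[s_i]\,y_i[-s_i]\big)&\text{if }s_i=s_{i+1},\\
\big(\varphi_i\,y_{i+1},\ -\psi_i\,y_{i+1}[-s_i]\big)&\text{if }s_i\ne s_{i+1}.\end{cases}
\]
If \eqref{bos} or \eqref{fer} has a polynomial solution, then $y_i$ divides $\mathcal E_i(y_{i-1})$. In the case of \eqref{bos} the quotient is $\tl y_i[-s_i]y_i[s_i]-\tl y_i[s_i]y_i[-s_i]$. These divisibility conditions are the BAE with the denominators cleared. We call $\by$ a \emph{regular solution} if, for all $i$, the polynomial $y_i$ divides $\mathcal E_i(y_{i-1})$ and is coprime to $A_i$. Every solution which is generic in the sense of \cite[Section 3.4]{HLM} is regular.

\subsection{Zigzags}
Let $N\ge m$ and $P=\C_{N-m+n}[x]$. A \emph{zigzag of parity $\bs$} from an $N$-dimensional space $X$ is a sequence of spaces of polynomials
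\[
X=Y_0,\ Y_1,\ \dots,\ Y_{m+n}=P
\]
such that $Y_i$ is a hyperplane in $Y_{i-1}$ if $s_i=1$, and $Y_{i-1}$ is a hyperplane in $Y_i$ if $s_i=-1$. Let $X\in\Sigma_{\bz}$. By Lemma \ref{lem adjacent}, each $Y_i$ is $\bla_i$-admissible. So the formula
\begin{equation}\label{y}
\Wr(Y_i)=y_i[-1]\,Q_i
\end{equation}
defines polynomials $y_i$, and $y_0=y_{m+n}=1$. We write $\beta(Y_\bullet)=(y_1,\dots,y_{m+n-1})$.

The next lemma concerns only three consecutive spaces. It applies whenever $Y_{i-1}$ is $\bla_{i-1}$-admissible and $y_{i-1},y_i,y_{i+1}$ are given by \eqref{y}.

\begin{lem}\label{lem move}
\begin{enumerate}
\item The $i$-th factor in \eqref{R} equals $\cD_{Y_{i-1}}\cD_{Y_i}^{-1}$.
\item If $s_i=s_{i+1}$, then the polynomial solutions of \eqref{bos} correspond by \eqref{y} to the spaces $\tl Y_i\ne Y_i$ lying strictly between $Y_{i-1}$ and $Y_{i+1}$.
\item Let $s_i\ne s_{i+1}$. If $Y_{i-1}=Y_{i+1}$, then the right side of \eqref{fer} is zero. Otherwise, $Y_i$ is one of the spaces $Y_{i-1}\cap Y_{i+1}$, $Y_{i-1}+Y_{i+1}$, and the solution of \eqref{fer} is the polynomial corresponding to the other one.
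\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows by substituting \eqref{y} and \eqref{QT} into \eqref{factor}.

For (ii), identity \eqref{jacobi} says that $Q_iQ_i[1]\Wr(y_i,\tl y_i)[-1]$ equals $y_{i-1}[-1]y_{i+1}Q_{i-1}Q_{i+1}[1]$ if $s_i=1$, and $y_{i+1}[-1]y_{i-1}Q_{i+1}Q_{i-1}[1]$ if $s_i=-1$. By \eqref{QT} this is \eqref{bos}. The other polynomial solutions are $\tl y_i+cy_i$, $c\in\C$, and they correspond to the other choices of $\tl Y_i$.

For (iii), let $Q_\pm=Q_{\pa_\pm\bla_{i-1}}$. Applying \eqref{QT} twice, we get
\[
Q_{i-1}\,Q_{i+1}[1]=\Phi\,Q_-\,Q_+[1],\qquad Q_{i-1}[1]\,Q_{i+1}=\Psi\,Q_-\,Q_+[1],
\]
where $(\Phi,\Psi)=(\varphi_i,\psi_i)$ if $s_i=1$, and $(\Phi,\Psi)=(\psi_i[-1],\varphi_i[-1])$ if $s_i=-1$. Hence
\[
\Wr\big(\Wr(Y_{i-1}),\Wr(Y_{i+1})\big)=\big(\Phi\,y_{i-1}[-1]\,y_{i+1}-\Psi\,y_{i-1}\,y_{i+1}[-1]\big)\,Q_-\,Q_+[1].
\]
The left side is zero if $Y_{i-1}=Y_{i+1}$. Otherwise, let $y_+$ and $y_-$ correspond to the intersection and to the sum; they are polynomials by Lemma \ref{lem adjacent}. By \eqref{jacobi}, the left side equals $y_-[-1]\,y_+\,Q_-Q_+[1]$. This is \eqref{fer}, after a shift of $x$ in the case $s_i=-1$.
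\end{proof}

Part (i) shows that $\cR^{\bs}(\beta(Y_\bullet))=\cD_X\cD_P^{-1}=\cR_X$. It also shows that $\beta(Y_\bullet)$ determines all operators $\cD_{Y_i}$, so $\beta$ is injective.

\subsection{Space of polynomials associated to a solution of the BAE}
\begin{thm}\label{thm solution}
Let $\by$ be a regular solution of any parity $\bs$. For all large $N$ there exist a hook partition $\mu$, a space $X\in\Sigma_{\bz}$, and a zigzag $Y_\bullet$ from $X$ such that $\beta(Y_\bullet)=\by$. In particular, $\cR^{\bs}(\by)$ is an eigenvalue of $\fD$ on $L(\bla,\bz)$, whether or not the Bethe vector of $\by$ vanishes.
\end{thm}
\begin{proof}
We construct $\bla_i$-admissible spaces $Y_i$ satisfying \eqref{y} by descending induction, starting from $Y_{m+n}=P$. Suppose that $Y_i,\dots,Y_{m+n}$ are constructed. Let $q=\dim Y_i\ge N-m$ and $r=\deg Q_{i-1}-\deg Q_i$.

If $s_i=1$, take $F\subset\C_d[x]$ from Lemma \ref{lem adjacent}(ii), consider the injective linear map $f\mapsto\Wr(Y_i,f)$ on $F/Y_i$, and put $b=d-q-r$. If $s_i=-1$, take $F\subset Y_i$ from Lemma \ref{lem adjacent}(iii), consider the injective linear map induced by $\Wr$ on $F^\perp\subset Y_i^*\cong\bigwedge^{q-1}Y_i$, and put $b=q-r$.

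In both cases the non-zero values of the map are Wronskians of $\bla_{i-1}$-admissible spaces adjacent to $Y_i$. So they have the form $g[-1]Q_{i-1}$, and the polynomials $g$ form a vector space $G$ of dimension at least $b$. The degrees of these Wronskians exceed $\deg\Wr(Y_i)$ by at most $d-1-q$ in the first case and $q-1$ in the second. Therefore $G\subset\C_{b+\deg y_i}[x]$. The number $b$ is as large as we wish. It remains to show that $y_{i-1}\in G$.

For $i=m+n$ this is clear, since $G=\C_b[x]$. Let $i<m+n$. Lemma \ref{lem move}, applied with $g$ in place of $y_{i-1}$, shows that $y_i$ divides $\mathcal E_i(g)$ for all $g\in G$. On the other hand, the map $g\mapsto\mathcal E_i(g)\bmod y_i$ is onto $\C[x]/(y_i)$. Indeed, $A_i$ does not vanish at a root $t$ of $y_i$. So, whatever the jet of $g$ at $t$ is, we can prescribe the jet of $\mathcal E_i(g)$ at $t$ by choosing the jet of $g$ at $t+s_ih$. We do this for all roots in the order of increasing $\operatorname{Re}(s_it/h)$ and then interpolate. Hence, for large $b$, the kernel of this map on $\C_{b+\deg y_i}[x]$ has dimension $b$. It contains $G$, so it equals $G$. Since $\by$ is a solution, $y_{i-1}\in G$.

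The space $X=Y_0$ is admissible and $\Wr(X)=Q_{\bla}$. Thus $X\in\Sigma_{\bz}$ for some $\mu$. The space $\bigcap_iY_i$ lies in $P$ and has codimension at most $m$ in $X$, which forces $\mu_{m+1}\le n$. The last claim follows from Theorem \ref{thm spectrum}.
\end{proof}

\subsection{Generating map}
Let $X\in\Sigma_{\bz}$, let $Y^0_\bullet$ be any zigzag of parity $\bs_0$ from $X$, and let $\by=\beta(Y^0_\bullet)$. By Theorem \ref{thm solution}, this includes all regular solutions of the standard parity. Put $Z=Y^0_m\subset X\cap P$. Write $\cR^{\bs_0}(\by)=\cD_{\bar0}\cD_{\bar1}^{-1}$, where $\cD_{\bar0}$ is the product of the first $m$ factors in \eqref{R}. Then $\cD_X=\cD_{\bar0}\cD_Z$ and $\cD_P=\cD_{\bar1}\cD_Z$. So $\cD_Z$ identifies
\[
X/Z\ \text{ with }\ V=\ker\cD_{\bar0},\qquad P/Z\ \text{ with }\ U=\ker\cD_{\bar1},\qquad (X+P)/Z\ \text{ with }\ E=V+U .
\]
Counting the basis elements of $X$ of degree less than $N-m+n$, we find
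\[
\kappa:=\dim V\cap U=\#\{i\le m\mid\mu_i<n-m+i\},\qquad \dim E=m+n-\kappa .
\]
Thus $\kappa=0$ if and only if $L_\mu$ is typical.

Let $W=V\oplus U$ be the superspace with even part $V$ and odd part $U$. A superflag of parity $\bs$ in $W$ amounts to a pair of full flags $V_\bullet$ in $V$ and $U_\bullet$ in $U$. Denote the variety of these superflags by $\mathscr F^{\bs}(W)$. Let $\cZ^{\bs}$ be the projective variety of zigzags of parity $\bs$ from $X$ such that $Z\subset Y_i\subset X+P$ for all $i$. Put
\[
a_i=\#\{j>i\mid s_j=1\},\qquad b_i=\#\{j\le i\mid s_j=-1\}.
\]

\begin{thm}\label{thm population}
Let $\bigsqcup_{\bs}\cP^{\bs}$ be the population originated at $(\by,\bs_0)$.
\begin{enumerate}
\item For every $\bs$, the map $\beta:\cZ^{\bs}\to\cP^{\bs}$ is a bijection, and \eqref{R} at the point $\beta(Y_\bullet)$ is the factorization $\cR_X=\prod_i\cD_{Y_{i-1}}\cD_{Y_i}^{-1}$.
\item The variety $\cZ^{\bs}$ is non-empty if and only if $a_i+b_i\le m+n-\kappa$ for all $i$. In that case it is smooth, irreducible, and birational to $\mathscr F^{\bs}(W)$ via $Y_i/Z=V_{a_i}+U_{b_i}$.
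\item If $L_\mu$ is typical, this map is a bijection $\mathscr F^{\bs}(W)\to\cZ^{\bs}$ for every $\bs$. If $L_\mu$ is atypical, then $\cP^{\bs}$ is empty for $\bs=(-1,\dots,-1,1,\dots,1)$.
\end{enumerate}
\end{thm}
\begin{proof}
We regard a point of $\cZ^{\bs}$ as a sequence of subspaces of $E$, of dimensions $a_i+b_i$, going from $V$ to $U$. This shows that the inequalities in (ii) are necessary. Assume that they hold. For generic flags we have $\dim(V_a+U_b)=a+b$ whenever $a+b\le\dim E$, so $\cZ^{\bs}$ is non-empty.

If we drop the condition that the last subspace is $U$, we obtain a tower of projective bundles, which is smooth and irreducible. The stabilizer $\Gamma\subset\mathrm{GL}(E)$ of $V$ acts on it, and the last subspace gives an equivariant map to $\Gr(n,E)$. Since $V+U=E$, the $\Gamma$-orbit of $U$ is open. Its preimage is $\Gamma\times^{\Gamma_U}\cZ^{\bs}$, where $\Gamma_U$ is the stabilizer of $U$ in $\Gamma$. The group $\Gamma_U$ is connected, being the unit group of an associative algebra. Hence $\cZ^{\bs}$ is smooth and irreducible.

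Call the operation in Lemma \ref{lem move}(iii) a flip. Fix a way to transform $\bs$ into $\bs_0$ by replacing adjacent entries $(-1,1)$ with $(1,-1)$. The zigzags on which all the corresponding flips are defined form an open subset of $\cZ^{\bs}$. The flips identify it with an open subset of $\cZ^{\bs_0}$, which is the variety of pairs of flags. This subset is non-empty: the numbers $a_i+b_i$ only decrease along the way, so for generic flags the zigzag $(V_{a_i}+U_{b_i})_i$ flips to the pair $(V_\bullet,U_\bullet)$. This proves (ii).

The operations of Lemma \ref{lem move} preserve the conditions $Z\subset Y_i\subset X+P$, and the sets $\beta(\cZ^{\bs})$ are closed. Hence $\cP^{\bs}\subset\beta(\cZ^{\bs})$ for all $\bs$. Conversely, any two full flags are connected by changing one subspace at a time, so every point of $\beta(\cZ^{\bs_0})$ is reached from $\by$ by reproductions. Flips then reach the image of a dense subset of $\cZ^{\bs}$. Thus $\cP^{\bs}=\beta(\cZ^{\bs})$. The rest of (i) follows from Lemma \ref{lem move}(i).

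If $\kappa=0$, the map in (ii) is defined everywhere, is injective, and has dense closed image. If $\kappa>0$ and $\bs=(-1,\dots,-1,1,\dots,1)$, then $a_n+b_n=m+n>\dim E$.
\end{proof}

When $\kappa=0$, the factorization in (i) is the one assigned to a superflag in \cite[Section 2.3]{HLM}, and by \cite[Corollary 2.4]{HLM} all complete factorizations of $\cR_X$ arise in this way. So the population, the superflags, and the complete factorizations are in bijection. If some $L_{\la^{(k)}}$ is typical, then so is $L_\mu$, because $c_{\bla}^\mu\ne0$ forces $\mu\supset\la^{(k)}$. We therefore recover \cite[Theorem 6.7]{HLM} with no assumption on $\bz$ or on the roots of $y_m$, and with a necessary and sufficient condition in place of typicality of $\bla$.

\begin{eg}
Let $m=n=2$, $p=1$, $\la^{(1)}=\mu=(1)$, and $\by=(1,1,1)$. Then $V$ and $U$ are two planes in a three-dimensional space. For $\bs=(1,-1,1,-1)$, a zigzag consists of a line in $V$, a line in $U$, and a plane containing both. Hence $\cZ^{\bs}$ is the blow-up of $\mathscr F^{\bs}(W)=\mathbb P^1\times\mathbb P^1$ at one point.
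\end{eg}

\section{Eigenvectors and points of the Grassmannian}\label{sec eigenvectors}
\subsection{Weakly separated data}
Two sets $I,J$ of the same size, lying in one coset of $\Z$, are \emph{weakly separated} if there are no elements $i_1<i_2<i_3<i_4$ belonging alternately to $I\setminus J$ and $J\setminus I$. We call $(\bla,\bz)$ \emph{weakly separated} if the sets
\[
\{\la^{(k)}_i-i-z_k/h\mid 1\le i\le N\},\qquad k=1,\dots,p,
\]
are weakly separated for every pair $k,l$ with $z_k-z_l\in h\Z$. This holds if $\bz$ is $h$-generic. It also holds for a homogeneous chain, in which all $\la^{(k)}$ and all $z_k$ coincide. For $n=0$ and $N=m$ it is equivalent to irreducibility of $L(\bla,\bz)$, see \cite{M,NT}.

\begin{thm}\label{thm eigenvectors}
Suppose that $(\bla,\bz)$ is weakly separated for some $N$ which is at least the number of rows of $\mu$ and of each $\la^{(k)}$.
\begin{enumerate}
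\item For each $X\in\Sigma_{\bz}$ there is exactly one eigenvector in $\cM_\mu$, up to a scalar, with eigenvalue $\cR_X$. There are no other eigenvectors.
\item The image of the Bethe algebra in $\mathrm{End}(\cM_\mu)$ is the algebra of functions on the scheme-theoretic fiber $\Sigma_{\bz}$. It is a Frobenius algebra, and $\cM_\mu$ is its regular representation.
\item If $\bz$ is $h$-generic, then the scheme $\Sigma_{\bz}$ is the intersection of $\Omega_\mu$ with the Schubert varieties of spaces of type $\la^{(k)}$ at $z_k$, $k=1,\dots,p$.
\end{enumerate}
\end{thm}

The proof is given in Section \ref{sec proof}. If $L_\mu$ is typical and $N\ge m$, then $Z=X\cap P$ is determined by $X$. In that case Theorems \ref{thm population} and \ref{thm eigenvectors} attach to each eigenvector its own superspace $W$ and its own population.

\subsection{Commuting flows}
Consider matrices $f=(f_j)$ with columns $f_j\in\C^N$ indexed by $1-N\le j\le K+N$. Let $p_I$ be the minor with column set $I$. Let $J\subset\{1,\dots,K\}$ have $N$ elements. If $p_J(f)\ne0$, write $f_j=\sum_{i\in J}\gamma_{ij}f_i$. Define $\theta_J(t)f$ by multiplying all $\gamma_{ij}$ with $i>j$ by $t$. For $t\neq0$ this is an action of $\C^\times$. It fixes the columns in $J$ and the last $N$ columns. Set
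\[
w_J(I)=\max_r\big(c_I(r)-c_J(r)\big).
\]

\begin{lem}\label{lem flows}
\begin{enumerate}
\item If $I$ and $J$ are weakly separated, then $p_I(\theta_J(t)f)=t^{w_J(I)}p_I(f)$ and $w_J(I)+w_I(J)=|I\setminus J|$.
\item Let $J_1,J_2,\dots$ be finitely many pairwise weakly separated subsets of $\{1,\dots,K\}$ of size $N$. Let $\cU$ be the set of matrices with all $p_{J_k}\ne0$. The maps $\theta_{J_k}(t_k)$, $t_k\ne0$, are commuting automorphisms of $\cU$. The entries of $\Theta(\bm t)f=\prod_k\theta_{J_k}(t_k)f$ are polynomials in $\bm t$ with coefficients in $\C[\cU]$. At $t_k=0$, the matrix $\Theta(\bm t)f$ has the property
\begin{equation}\label{Rk}
\text{for every $r$, the columns with $j\le r$ have rank at most $c_{J_k}(r)$.}
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
We have $p_I=\pm p_J\det(\gamma_{ij})$, where $i\in J\setminus I$ and $j\in I\setminus J$. One of these two sets splits into a left part $C_1$ and a right part $C_2$, with the other set lying between them. If $I\setminus J$ splits, then $\theta_J(t)$ multiplies the columns $C_1$ of the determinant by $t$, and $w_J(I)=|C_1|$, $w_I(J)=|C_2|$. If $J\setminus I$ splits, then it multiplies the rows $C_2$ by $t$, and $w_J(I)=|C_2|$, $w_I(J)=|C_1|$. This proves (i), and it shows that the flows preserve $\cU$.

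Include the $J_k$ in a maximal weakly separated collection. By \cite[Theorem 1.6]{OPS}, the corresponding minors form a cluster of the Grassmannian, so every maximal minor is a rational function of them. By (i), the flows commute on these minors, hence on all maximal minors. A generic matrix is determined by its maximal minors and its last $N$ columns. So the flows commute.

The entries of $\Theta(\bm t)f$ are Laurent polynomials in $\bm t$. Applying $\theta_{J_k}(t_k)$ last, we see that they are polynomial in $t_k$ and that \eqref{Rk} holds at $t_k=0$.
\end{proof}

\subsection{Smoothness}
Let $(\bla,\bz^0)$ be weakly separated and let $\bz$ be close to $\bz^0$. Group the points $z^0_k$ into classes modulo $h\Z$. The following notation refers to one class, and $k,l$ run over that class. Choose $x_0$ such that $z_k^0=x_0-o_kh$ with $o_k\in\Z_{\ge0}$. Put
\[
J_k=\{o_k+\la^{(k)}_i+N-i+1\mid1\le i\le N\},\qquad c_k=c_{J_k},\qquad \delta_k=z_k-z_k^0,\qquad t_k=\ve-\delta_k ,
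\]
and take $K\ge\max_k(o_k+\la^{(k)}_1+N)$. To a vector function $\ff$ we attach the matrix $f(\ve)$ with columns
\begin{equation}\label{matrix}
f_j(\ve)=\ff(x_0-jh+\ve)\prod_{k:\ j\le o_k}t_k .
\end{equation}
For $h$-generic $\bz$, condition \eqref{rank} at $z_k$ says that $f(\delta_k)$ satisfies \eqref{Rk}.

\begin{prop}\label{prop smooth}
Let $(\ff^0,\bz^0)$ be admissible, and suppose that $\Wr(\ff^0)/Q_{\bla}$ has no zeros in $\bigcup_k(z_k^0+h\Z)$. Let $\mathbb A\ni\ff^0$ be a finite-dimensional affine subspace of $\C[x]^N$ which is stable under translations by $\C_e[x]^N$. Then the variety of admissible pairs in $\mathbb A\times\C^p$ is smooth at $(\ff^0,\bz^0)$.
\end{prop}
\begin{proof}
We consider only pairs close to $(\ff^0,\bz^0)$, and we let $\ve$ lie in a small closed disc $\Delta$ centered at $0$. By \eqref{remainder}, the pairs with $h$-generic $\bz$ are dense among the admissible pairs in $\mathbb A\times\C^p$. By \eqref{order} and the hypothesis, for an admissible pair and $1\le i\le K$ we have
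\begin{equation}\label{window}
\det(f_{i-N+1},\dots,f_i)=\prod_lt_l^{\,N-c_l(i)}\times(\text{a function with no zeros in }\Delta).
\end{equation}

\emph{Step 1.} Let $\omega_k=\prod_lt_l^{\,w_{J_l}(J_k)}$. We show that for admissible pairs the function $u_k=p_{J_k}(f)/\omega_k$ is holomorphic and has no zeros in $\Delta$. Define covectors $g_i$ and a function $u_k'$ by
\[
g_i(v)=\frac{\det(f_{i-N+1},\dots,f_{i-1},v)}{\det(f_{i-N+1},\dots,f_{i-1},f_i)},\qquad u_k'=\omega_k\det(g_i)_{i\in J_k}.
\]
Then $u_ku_k'=\det\big(g_i(f_j)\big)_{i,j\in J_k}$.

First let $\bz$ be $h$-generic. The only possible poles of $u_k$ and $u_k'$ are the distinct points $\delta_l$. Fix $l$, let $\cO$ be the ring of holomorphic germs at $\delta_l$, and write $t=t_l$. By \eqref{Rk}, there is a full flag $F_\bullet$ in $\C^N$ with $f_j(\delta_l)\in F_{c_l(j)}$ for all $j$. The lattices $\Lambda_r=\cO F_{c_l(r)}+t\cO^N$ increase with $r$ and have colength $N-c_l(r)$. We have $f_j\in\Lambda_r$ for $j\le r$, and $f_j\in t^{-1}\Lambda_r$ for all $j$. Hence, for every $r$,
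\[
\operatorname{ord}p_{J_k}(f)\ge(N-c_l(r))-(N-c_k(r))=c_k(r)-c_l(r).
\]
So $u_k$ is regular at $\delta_l$.

By \eqref{window}, we have $g_i\in t^{\,c_l(i)-c_l(i-1)}\Lambda_{i-1}^*$, where the star denotes the dual lattice. The exponent is $1$ for $i\in J_l$ and $0$ otherwise. Moreover, $\Lambda_{i-1}^*\subset\Lambda_r^*$ for $i>r$, and $\Lambda_{i-1}^*\subset t^{-1}\Lambda_r^*$ for all $i$. Hence
\[
\operatorname{ord}\det(g_i)_{i\in J_k}\ge|J_k\cap J_l|-c_k(r)-(N-c_l(r)).
\]
The maximum of the right side over $r$ is $w_{J_k}(J_l)-|J_k\setminus J_l|$, which equals $-w_{J_l}(J_k)$ by Lemma \ref{lem flows}(i). So $u_k'$ is regular at $\delta_l$.

Now take $l=k$. For $i\in J_k$ we have $g_i\in t\Lambda_{i-1}^*\subset(\cO^N)^*$. Thus $g_i$ is regular at $\delta_k$, and $g_i(f_j)$ vanishes there for $j<i$. Since $g_i(f_i)=1$, we get $u_k(\delta_k)u_k'(\delta_k)=1$.

On the circle $\pa\Delta$, the functions $u_k$ and $u_k'$ depend continuously on the pair. By the maximum principle, they are holomorphic in $\Delta$ and satisfy $u_k(\delta_k)u_k'(\delta_k)=1$ for all admissible pairs. In particular, $u_k(0)\neq0$ at $(\ff^0,\bz^0)$. Shrinking $\Delta$ and the neighborhood of this pair, we obtain the claim.

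\emph{Step 2.} We show that for admissible pairs $\Theta(\bm t)^{-1}f$ is a holomorphic map $\Delta\to\cU$. By Lemma \ref{lem flows}(i), its minors with column sets $J_k$ are the functions $u_k$, so we only need holomorphy. As before, we may assume that $\bz$ is $h$-generic, and only the points $\delta_k$ have to be checked.

Apply $\theta_{J_k}(t_k)^{-1}$ first. We have $p_{J_k}(f(\delta_k))\ne0$ by Step 1, so \eqref{Rk} gives $\gamma_{ij}(\delta_k)=0$ for $i>j$. Hence $\theta_{J_k}(t_k)^{-1}f$ is regular at $\delta_k$. Its minors with column sets $J_l$ are $u_l\omega_l\,t_k^{-w_{J_k}(J_l)}$, which do not vanish at $\delta_k$. Since $t_l(\delta_k)\ne0$ for $l\ne k$, the remaining flows preserve regularity at $\delta_k$.

\emph{Step 3.} We construct a retraction onto the admissible pairs. Take any $(\ff,\bz)\in\mathbb A\times\C^p$ close to $(\ff^0,\bz^0)$. The matrix $\Theta(\bm t)^{-1}f$ is holomorphic near $\pa\Delta$. Let $f^\circ(\ve)$ be its Cauchy integral over $\pa\Delta$. By Step 2 and continuity, $f^\circ$ takes values in $\cU$ on a smaller disc. Put $f'=\Theta(\bm t)f^\circ$.

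By Lemma \ref{lem flows}(ii), the matrix $f'$ is holomorphic and satisfies \eqref{Rk} at $t_k=0$. The same lemma shows that the $j$-th column of $\Theta(\bm t)$ is divisible by $\prod_{k:\,j\le o_k}t_k$, since $c_k(j)=0$ for $j\le o_k$. So $f'$ is the matrix \eqref{matrix} of a vector function $\ff'$ which is holomorphic near the points $x_0-jh$. We do this for every class. Let $\mathbf r\in\C_e[x]^N$ interpolate $\ff'-\ff$ at the roots of $\Pi_{\bz}$, with multiplicities, and set $\pi(\ff,\bz)=(\ff+\mathbf r,\bz)$.

The map $\pi$ is holomorphic. Its values are admissible for $h$-generic $\bz$, hence for all $\bz$. By Step 2 it fixes the admissible pairs. Thus the admissible pairs form a holomorphic retract of a manifold, and such a retract is a submanifold.
\end{proof}

The proof also gives a membership test for $\Sigma_{\bz}$ which involves no limits.

\begin{cor}\label{cor test}
Let $(\bla,\bz^0)$ be weakly separated, and let $X\in\Omega_\mu$ satisfy $\Wr(X)=Q_{\bla}$ at $\bz=\bz^0$. Then $X\in\Sigma_{\bz^0}$ if and only if, for each class, the matrix $\Theta(\ve,\dots,\ve)^{-1}f(\ve)$ is regular at $\ve=0$ with value in $\cU$.
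\end{cor}
\begin{proof}
Necessity is Step 2. Conversely, take this matrix as $f^\circ$ in Step 3. For $h$-generic $\bz\to\bz^0$ we obtain admissible pairs which tend to $(X,\bz^0)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm eigenvectors}}\label{sec proof}
Denote the given point by $\bz^0$. By Proposition \ref{prop stable}, we may assume $n=0$ and $m=N$. The idea is to add so many vector representations that Proposition \ref{prop smooth} applies to the whole Schubert cell at infinity.

Take $r\ge e$ and points $\xi_1,\dots,\xi_r$ which are distinct modulo $h\Z$ from each other and from all $z^0_k$. Let $\bm\zeta^0$ be the sequence of the $Nr$ distinct numbers $\xi_a+bh$, $0\le b<N$, in any order. Let $\tl\bla$ be $\bla$ followed by $Nr$ one-box partitions, with evaluation points $(\bz,\bm\zeta)$, and let $\nu_i=\mu_i+r$ for $i=1,\dots,N$. Write $\tl\Sigma=\Sigma_{\tl\bla,\nu}$, and let $\tl\cM$ be the corresponding multiplicity space.

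We claim that $\tl\Sigma$ is smooth at all its points over $(\bz^0,\bm\zeta^0)$. It is contained in
\[
\Sigma'=\Big\{(X,\bz,\bm\zeta)\ \Big|\ X\in\Omega_\nu,\ \ (X,\bz)\text{ is $\bla$-admissible},\ \ \Wr(X)=Q_{\bla}\prod_a(x-\zeta_a+h)\Big\}.
\]
The coordinates of $\bm\zeta^0$ are distinct, so near the points in question $\Sigma'$ is \'etale over the variety of $\bla$-admissible pairs in $\Omega_\nu\times\C^p$. Since $\nu_N\ge e$, the affine space of normalized bases of $\Omega_\nu$ is stable under translations by $\C_e[x]^N$. By Proposition \ref{prop smooth}, $\Sigma'$ is smooth at these points. It has finite fibers over $\C^{p+Nr}$, while $\tl\Sigma$ has pure dimension $p+Nr$. So the two varieties coincide locally, and the claim follows.

By Theorem \ref{thm spectrum}, $\tl\cM[\bz,\bm\zeta]$ is a faithful $\C[\tl\Sigma]$-module. It is free over $\C[\bz,\bm\zeta]$, hence it is a maximal Cohen--Macaulay module. By the Auslander--Buchsbaum formula, it is locally free at the smooth points of $\tl\Sigma$. Its rank is one by Proposition \ref{prop generic}. Therefore, at $(\bz^0,\bm\zeta^0)$, the space $\tl\cM$ is the regular representation of a product of local complete intersection algebras. In particular, it has a cyclic vector and its eigenspaces are one-dimensional. This holds for every ordering of $\bm\zeta^0$.

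Now we remove the extra factors. Let $\mathsf A$ antisymmetrize the factors $1,\dots,N$. The standard fusion identity
\begin{equation}\label{fusion}
\Big(1+\frac{h\mathsf P_{01}}{x-\xi}\Big)\Big(1+\frac{h\mathsf P_{02}}{x-\xi-h}\Big)\cdots\Big(1+\frac{h\mathsf P_{0N}}{x-\xi-(N-1)h}\Big)\mathsf A=\Big(1+\frac{h\sum_b\mathsf P_{0b}}{x-\xi}\Big)\mathsf A
\end{equation}
shows that $\bigwedge^N\C^N(\xi)$ is a submodule of $\C^N(\xi)\otimes\dots\otimes\C^N(\xi+(N-1)h)$. Reversing all products in \eqref{fusion}, we see that it is a quotient of the tensor product taken in the opposite order. On $\bigwedge^N\C^N(\xi)$ the matrix $\cL(x)$ is the scalar $\ln'(x-\xi+h)$. So tensoring with this module multiplies each $\cT_i$ by a scalar rational function and does not change the image of the Bethe algebra.

Consequently, $\cM_\mu$ is a submodule of $\tl\cM$ for one ordering of $\bm\zeta^0$, and a quotient of $\tl\cM$ for another. The first fact shows that the eigenspaces in $\cM_\mu$ are one-dimensional. Together with Theorem \ref{thm spectrum}, this proves (i).

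The second fact shows that $\cM_\mu$ is cyclic, so it is the regular representation of the image of the Bethe algebra. Each local factor of this algebra has a one-dimensional socle, so the algebra is Frobenius. By Nakayama's lemma, the faithful $\C[\Sigma]$-module $\cM_\mu[\bz]$ becomes cyclic, hence free of rank one, after localization at $\bz^0$. Passing to the fiber gives (ii).

Finally, let $\bz$ vary near an $h$-generic point, and consider the scheme-theoretic intersection in (iii) as a family over $\bz$. It has the same points as $\Sigma$, so it has the expected dimension. Schubert varieties are Cohen--Macaulay, so the family is Cohen--Macaulay and its fibers have length $c_{\bla}^\mu$. By Proposition \ref{prop generic}, the generic fiber consists of $c_{\bla}^\mu$ distinct points. Hence the family is generically reduced, therefore reduced, and it coincides with $\Sigma$. This proves (iii).\qed

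\subsection{Examples}
\begin{eg}
Consider the homogeneous chain $L_\la(z)^{\otimes p}$ of $\gl_{m|n}$, and let $J=\{\la_i+N-i+1\}$. Here $\Theta(\ve,\dots,\ve)=\theta_J(\ve^p)$. By Theorem \ref{thm eigenvectors} and Corollary \ref{cor test}, the eigenvectors in $\cM_\mu$, up to scalars, are in bijection with the spaces $X\in\Omega_\mu$ which have the following properties:
\begin{itemize}
\item $\Wr(X)=Q_\la^{\,p}$;
\item the vectors $\ff(z-ih)$, $i\in J$, form a basis of $\C^N$;
\item for every $j\ge1$, the vector $\ff(z-jh+\ve)$ is congruent modulo $\ve^p$ to a $\C[\ve]$-linear combination of the vectors $\ff(z-ih+\ve)$ with $i\in J$ and $i\le j$.
\end{itemize}
\end{eg}

\begin{eg}\label{eg fail}
Theorem \ref{thm eigenvectors} fails if its hypothesis is simply dropped. Consider the $\gl_2$ chain $\C^2(0)\otimes\C^2(h)\otimes\C^2(0)\otimes\C^2(h)$, and let $v_1,v_2$ be the standard basis of $\C^2$. By \eqref{fusion}, antisymmetrizing the first two factors or the last two factors gives two isomorphic submodules. Their subspaces of weight $(3,1)$ are spanned by $(v_1\wedge v_2)\otimes v_1\otimes v_1$ and by $v_1\otimes v_1\otimes(v_1\wedge v_2)$. These are linearly independent singular eigenvectors with the same eigenvalue.
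\end{eg}

\end{document}
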